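\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\st}{\mathsf t}
\newcommand{\sz}{\mathsf z}
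\newcommand{\sS}{\mathsf S}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Balanced Viscosity solutions for complete damage]{Balanced Viscosity solutions\\ to a rate-independent system for complete damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out the vanishing-viscosity analysis of a unidirectional gradient damage system in which the material may lose all of its stiffness. Viscous incremental solutions converge, along subsequences, to Balanced Viscosity solutions of the degenerate system, which satisfy an exact energy-dissipation balance. The result holds on Lipschitz domains in any dimension and for every gradient exponent $q\ge2$, and it covers the Ambrosio--Tortorelli energy without residual stiffness. In antiplane shear no further condition is needed. In vectorial elasticity we include an arbitrarily weak $L^p$-confinement of the displacement, with $\frac1p+\frac1q\le\frac12$, and we show by an example that this range of exponents is sharp. The main step is a chain rule, valid along monotone curves of finite dissipation, which excludes any loss of energy on the completely damaged set.
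\end{abstract}

\maketitle

\section{\bf Introduction}

In a bounded domain $\Omega\subset\R^d$ we study the rate-independent system
\begin{subequations}\label{system}
\begin{alignat}{2}
&-\operatorname{div}\big(g(z)\C\eps(u{+}u_D)\big)+\partial V(u)\ni0&\qquad&\text{in }\Omega\times(0,T),\label{system-a}\\
&\partial\cR_1(z_t)+A_qz+f'(z)+\tfrac12g'(z)\C\eps(u{+}u_D):\eps(u{+}u_D)\ni0&&\text{in }\Omega\times(0,T),\label{system-b}
\end{alignat}
\end{subequations}
for the displacement $u+u_D$ and the damage variable $z\in[0,1]$. Here $u_D$ is a Dirichlet loading,
\[
A_qz=-\operatorname{div}\big((1+|\nabla z|^2)^{q/2-1}\nabla z\big),\quad q\ge2,\qquad
\cR_1(v)=\begin{cases}\kappa\int_\Omega|v|\dd x&\text{if }v\le0,\\ \infty&\text{otherwise},\end{cases}
\]
and $V$ is a confining potential which we discuss below. We are concerned with \emph{complete damage}, that is, with $g(0)=0$. The model case $g(z)=z^2$, $q=2$ is the Ambrosio--Tortorelli model of fracture without residual stiffness.

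Solutions of \eqref{system} may jump in time. The vanishing-viscosity method \cite{EM06,MRS12,MRS16} selects the jumps by adding a term $\epsilon z_t$ to \eqref{system-b} and letting $\epsilon\downarrow0$. It leads to \emph{Balanced Viscosity} (BV) solutions, which are characterized by local stability and by an energy-dissipation balance that accounts for the viscous dissipation at jumps. For damage this program is due to Knees, Rossi and Zanini \cite{KRZ13,KRZ15,KRZ19}. In \cite{KRZ19}, our starting point, they construct BV solutions on smooth three-dimensional domains for $q>3$. For $q=2$ there are results in two dimensions, see \cite{KRZ13,KN17,Neg19,Alm20}. All of these papers assume $\min g>0$, and their a priori estimates rest on elliptic regularity for the momentum balance.

Much less is known when $g(0)=0$. Bouchitt\'e, Mielke and Roub\'\i\v cek \cite{BMR09} obtained \emph{energetic} solutions, formulated through stresses and a $\Gamma$-limit of the energy, see also \cite{MRZ10,Mie11}. There the lower energy estimate follows from global stability, which is the requirement that the vanishing-viscosity method is designed to drop. For rate-dependent complete damage, Heinemann and Kraus \cite{HK15} and Rocca and Rossi \cite{RR14} constructed weak solutions that satisfy an energy \emph{inequality}, and Akagi and Schimperna \cite{AS} proved local well-posedness before degeneration. To our knowledge, the existence of BV solutions has been open, even for scalar displacements. The difficulty is that the set $\{z=0\}$ behaves like a crack of unknown geometry. A growing crack may absorb elastic energy at its front, and such a loss would be invisible in \eqref{system-b}.

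Our results are the following.
\begin{description}
\item[\textbf{Chain rule}] Let $\cI(t,z)$ be the reduced energy and $\cS(t,z)$ the $L^2$-distance of $-\mathrm D_z\cI(t,z)$ from $\partial\cR_1(0)$. Theorem \ref{thm:chain} shows that, along a nonincreasing curve and apart from the work of the loading, $\cI$ cannot decrease by more than $\int(\cR_1(z')+\cS\|z'\|_{L^2})$. The proof uses neither elliptic regularity nor $\lambda$-convexity.

In a Riemann sum for the energy, the error comes from the elastic energy stored where $z$ is about to lose a fixed fraction of its value. Since $z$ is a subsolution, this energy is controlled by the gradient energy that would be saved by raising $z$ slightly on that set. A calibration argument bounds the saving by the gradient energy produced \emph{earlier}, while the graph of $z$ crossed the region in question. By irreversibility, the regions belonging to different steps are disjoint. Hence the total error at levels $0<z<a$ is bounded in terms of the tail of a finite measure, and it vanishes with $a$.

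\item[\textbf{Existence and approximation of BV solutions}] The \textbf{main result}, Theorem \ref{thm:main}, concerns the viscous incremental scheme with time step $\tau$, viscosity $\epsilon$ and residual stiffness $\eta\ge0$. As $\epsilon$, $\tau/\epsilon$ and $\eta$ tend to zero, with no relation between $\eta$ and the other parameters, a subsequence converges to a BV solution of \eqref{system}. Damage fields and stresses converge strongly at every time, and energies and viscous dissipations converge as well. For fixed $\epsilon$ we obtain global solutions of the viscous complete damage system with an energy \emph{identity} (Theorem \ref{thm:visc}).

\item[\textbf{Sharpness of the confinement}] In antiplane shear one may take $V=0$. In vectorial elasticity we take either $V(u)=\frac\nu p|u|^p$ with an arbitrarily small $\nu>0$, or, for $p=\infty$, the constraint $|u|\le M$ with an arbitrarily large $M$. We require
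\begin{equation}\label{pq}
\frac1p+\frac1q\le\frac12 .
\end{equation}
Thus $p=6$ is allowed for all the exponents $q>3$ of \cite{KRZ19}. If \eqref{pq} fails, or if $V=0$, then Theorem \ref{thm:main} is false in plane elasticity (Proposition \ref{prop:gap}). The damaged body can contain an infinite train of levers, through which the scheme loses a fixed amount of energy with no change of the damage in the limit.
\end{description}
We do not treat volume forces or degradation functions with $g'(0)>0$. We also leave open whether, for $V=0$, an energy loss of this kind can develop from an undamaged initial state.

Section \ref{s:2} contains the assumptions, the properties of the reduced energy and the statement of the chain rule. The time-discrete scheme is studied in Section \ref{s:3}, and the viscous system in Section \ref{s:4}. In Section \ref{s:5} we define BV solutions and state the main theorem and the counterexample. The three longer proofs are given in Section \ref{s:6}.

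\begin{notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\wedge$, $\vee$ for minimum and maximum. Integrals without a domain are over $\Omega$ with respect to $\mathrm dx$, and relations between functions on $\Omega$ hold almost everywhere. Constants $c,C$ may change from line to line, and a subscript marks dependence on a parameter. By $A\approx B$ we mean $cB\le A\le CB$. We set $\infty\cdot0=0$.
\end{notation}

\section{\bf Preliminaries and the degenerate reduced energy}\label{s:2}

\subsection{Setup}

\begin{assumption}[Domain and loading]\label{a:1}
$\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain and $\Gamma_D\subset\partial\Omega$ is a Borel set. Either $m=d$ and $\eps(u)=\frac12(\nabla u+\nabla u^T)$, or $m=1$ and $\eps(u)=\nabla u$ (antiplane shear). The loading satisfies $u_D\in C^1([0,T];H^1(\Omega;\R^m))$.
\end{assumption}

Let $H^1_D$ be the space of functions in $H^1(\Omega;\R^m)$ that vanish on $\Gamma_D$. We define $\odot$ by $\eps(\theta u)=\theta\eps(u)+u\odot\nabla\theta$. The function $\bar e:=|\eps(u_D(0))|+\int_0^T|\eps(\dot u_D)|\dd t\in L^2(\Omega)$ dominates $|\eps(u_D(t))|$ for all $t$.

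\begin{assumption}[Constitutive functions]\label{a:2}
The tensor $\C(x)$ is measurable, bounded, symmetric and uniformly positive definite, and $W(e):=\frac12\C e:e$. Moreover $2\le q<\infty$, $\kappa\ge0$, and $f,g\in C^2([0,1])$ satisfy
\[
f'(0)\le\kappa,\qquad g(0)=g'(0)=0,\qquad g(z)>0\ \text{ and }\ g(z)+z^2|g''(z)|\le Czg'(z)\ \text{ for }z\in(0,1].
\]
\end{assumption}

Examples are $g(z)=z^\alpha$, $\alpha\ge2$. Integrating $(zg')'\le Cg'$ gives $zg'(z)\le Cg(z)\le Cz^2$. Hence $\rho:=\sqrt g$ is Lipschitz, and
\begin{equation}\label{g}
g(z)\le(1+C\delta)g(y),\quad g'(y)\le(1+C\delta)g'(z)\qquad\text{if }(1-\delta)z\le y\le z,\ \ 0<\delta\le\tfrac12 .
\end{equation}

\begin{assumption}[Confinement]\label{a:3}
The exponent $p\in(2,\infty]$ satisfies \eqref{pq}. If $p<\infty$, then $V(u)=\frac\nu p|u|^p$ with $\nu>0$. If $p=\infty$, then $V(u)=0$ for $|u|\le M$ and $V(u)=\infty$ otherwise, with $M>0$.
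\end{assumption}

Assumptions \ref{a:1}--\ref{a:3} are in force everywhere except in Proposition \ref{prop:gap}. We set
\begin{gather*}
\cZ:=\{z\in W^{1,q}(\Omega):0\le z\le1\},\qquad \cK:=\{\xi\in W^{1,q}(\Omega)\cap L^\infty(\Omega):\xi\ge0\},\\
\cU:=\Big\{u\in H^1_D:\int V(u)<\infty\Big\},\qquad G(a):=\tfrac1q\big((1+|a|^2)^{q/2}-1\big),\qquad \cD(z):=\int G(\nabla z).
\end{gather*}
Then $\langle A_qz,\xi\rangle=\int\mathrm DG(\nabla z)\cdot\nabla\xi$, and we have the standard estimates
\begin{equation}\label{G}
\begin{gathered}
G(a)\approx\mathrm DG(a)\cdot a\approx|a|^2+|a|^q,\\
G(b)-G(a)-\mathrm DG(a)\cdot(b-a)\approx(1+|a|^2+|b|^2)^{\frac{q-2}2}|b-a|^2 .
\end{gathered}
\end{equation}
For $z_k,z\in\cZ$, the notation $z_k\wto z$ means weak convergence in $W^{1,q}(\Omega)$. It implies strong convergence in $L^r(\Omega)$ for all $r<\infty$. For a residual stiffness $\eta\in[0,1]$ we define
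\begin{gather*}
\cE_\eta(t,u,z):=\int(g(z)+\eta)W(\eps(u+u_D(t)))+\int V(u),\\
\cJ_\eta(t,z):=\inf_{u\in\cU}\cE_\eta(t,u,z),\qquad \cI_\eta(t,z):=\cJ_\eta(t,z)+\cD(z)+\int f(z).
\end{gather*}
\emph{The index $\eta$ is omitted when $\eta=0$.} Testing with $u=0$ shows that $0\le\cJ_\eta\le C$.

\begin{remark}[Antiplane shear]\label{r:anti}
Let $m=1$ and let $u_D$ be bounded. Truncating $u+u_D(t)$ at $\pm\|u_D(t)\|_\infty$ does not increase the elastic energy. So $\cJ_\eta$ is the same for $V=0$ as for $p=\infty$ and any $M>2\sup_t\|u_D(t)\|_\infty$. In this case our results therefore hold for the system without confinement, for every $q\ge2$.
\end{remark}

\subsection{Displacements in a completely damaged body}

By \eqref{pq}, multiplication by a function in $W^{1,q}\cap L^\infty$ maps $H^1_D\cap L^p$ into itself. For $z\in\cZ$ we introduce the convex set
\[
\cU(z):=\Big\{u\in L^p(\Omega;\R^m):\ \int V(u)<\infty,\ \ \rho(z)u\in H^1_D\Big\}\supset\cU .
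\]
The strain of $u\in\cU(z)$ is defined on $\{z>0\}$ by
\begin{equation}\label{strain}
\rho(z)\eps(u)=\eps(\rho(z)u)-u\odot\nabla\rho(z).
\end{equation}
The right-hand side belongs to $L^2(\Omega)$ and vanishes on $\{z=0\}$. Thus $\cE(t,\cdot,z)$ extends to $\cU(z)$. The rule $\eps(\theta u)=\theta\eps(u)+u\odot\nabla\theta$ remains valid on $\{z>0\}$ for $\theta\in W^{1,q}\cap L^\infty$.

\begin{lemma}\label{l:U}
{\rm(a)} Let $z_k\wto z$ and $u_k\in\cU(z_k)$, with $\|\rho(z_k)\eps(u_k)\|_2+\int V(u_k)\le C$. Then there is $u\in\cU(z)$ such that, along a subsequence, $\rho(z_k)\eps(u_k)\wto\rho(z)\eps(u)$ in $L^2(\{z>0\})$ and $\int V(u)\le\liminf\int V(u_k)$.

{\rm(b)} For $u\in\cU(z)$ there are $u_a\in\cU$ with $V(u_a)\le V(u)$ and $\rho(z)\eps(u_a)\to\rho(z)\eps(u)$ in $L^2(\Omega)$ as $a\downarrow0$.
\end{lemma}

\begin{proof}
(a) By \eqref{strain}, \eqref{pq} and Korn's inequality, $v_k:=\rho(z_k)u_k$ is bounded in $H^1_D$. Along a subsequence, $v_k\to v$ weakly in $H^1_D$ and a.e., and $z_k\to z$ a.e. Since $u_k$ is bounded in $L^p$, we have $v=0$ on $\{z=0\}$. Put $u:=v/\rho(z)$ on $\{z>0\}$ and $u:=0$ elsewhere. On $\{z>0\}$ we have $u_k\to u$ a.e., and hence in $L^2$, as $p>2$. Since $\nabla\rho(z_k)\wto\nabla\rho(z)$ in $L^2$, we can pass to the limit in \eqref{strain} on this set. The bound for $\int V(u)$ is Fatou's lemma.

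(b) Let $\chi_a(s):=1\wedge(s/a-1)^+$ and $u_a:=\chi_a(z)u$. Since $\chi_a/\rho$ is Lipschitz, $u_a\in\cU$. Moreover
\[
|\rho(z)\eps(u_a)-\chi_a(z)\rho(z)\eps(u)|\le C|u||\nabla z|\one_{\{a<z<2a\}},
\]
and the right-hand side tends to zero in $L^2(\Omega)$.
\end{proof}

For scalar functions, the density of smooth functions for weights $\rho^2$ with $\rho\in H^1$ is classical \cite{RZ94}. For general weights it can fail \cite{Zhi98}.

\subsection{Properties of the reduced energy}

By Lemma \ref{l:U}, $\cJ(t,z)=\min_{\cU(z)}\cE(t,\cdot,z)$. This minimum problem is our weak form of \eqref{system-a}. By strict convexity of $W$, the strain $e(t,z):=\eps(u+u_D(t))$ of a minimizer is unique on $\{z>0\}$, and we set $e(t,z):=0$ on $\{z=0\}$. For $\eta>0$ the minimum is attained in $\cU$, with a unique strain $e_\eta(t,z)$. We define the stress, the power and the driving force by
\[
\sigma_\eta(t,z):=(g(z)+\eta)\C e_\eta(t,z),\qquad \cP_\eta(t,z):=\int\sigma_\eta(t,z):\eps(\dot u_D(t)),\qquad F_\eta(t,z):=g'(z)W(e_\eta(t,z)).
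\]

\begin{lemma}[Continuity]\label{l:cont}
Let $0\le\eta_k\to0$, $t_k\to t$ and $z_k\wto z$. Then
\[
\cJ_{\eta_k}(t_k,z_k)\to\cJ(t,z),\qquad \sqrt{g(z_k)+\eta_k}\;e_{\eta_k}(t_k,z_k)\to\rho(z)e(t,z)\ \text{ in }L^2(\Omega).
\]
In particular, the stresses converge in $L^2(\Omega)$ and the powers converge. Moreover, for each fixed $\eta\in[0,1]$ the functional $\cJ_\eta(t,\cdot)$ is weakly sequentially continuous, $\partial_t\cI_\eta=\cP_\eta$, and $|\cP_\eta|\le C$.
\end{lemma}

\begin{proof}
For fixed $u\in\cU$ we have $\cE_{\eta_k}(t_k,u,z_k)\to\cE(t,u,z)$. Hence $\limsup\cJ_{\eta_k}(t_k,z_k)\le\cJ(t,z)$. Lemma \ref{l:U}(a), applied to minimizers along any subsequence, gives $u\in\cU(z)$ with $\cE(t,u,z)\le\liminf\cJ_{\eta_k}(t_k,z_k)$. So $u$ is a minimizer and the minimal values converge. Both terms of $\cE$ are lower semicontinuous, so the elastic energies converge too. Together with weak convergence on $\{z>0\}$, this gives strong convergence on $\Omega$.

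For fixed $\eta>0$ the same argument works with weak compactness in $H^1_D$. Finally, use the minimizer at one time as a competitor at another time, in both orders. By the continuity of the stress, this gives $\partial_t\cJ_\eta=\cP_\eta$. The bound on $\cP_\eta$ follows from $\cJ_\eta\le C$.
\end{proof}

The function $F(t,z)\ge0$ need not be integrable, so we use a one-sided notion of slope, as in \cite{BM14,Neg19,Alm20}. Let $\cH_\eta(t,z)$ be the closed convex set of all $0\le h\in L^2(\Omega)$ such that
\begin{equation}\label{sub}
\langle A_qz,\xi\rangle+\int F_\eta(t,z)\,\xi\le\int(\kappa-f'(z)+h)\,\xi\qquad\text{for all }\xi\in\cK .
\end{equation}
If this set is nonempty, let $h_\eta(t,z)$ be its element of least norm and $\cS_\eta(t,z):=\|h_\eta(t,z)\|_2$. Otherwise $\cS_\eta(t,z):=\infty$. When $\mathrm D_z\cI=A_qz+f'(z)+F$ belongs to $L^2(\Omega)$, we have $h=(\mathrm D_z\cI-\kappa)^+$, and $\cS$ is the distance from $-\mathrm D_z\cI$ to $\partial\cR_1(0)$ used in \cite{KRZ19}.

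\begin{lemma}[Lower semicontinuity of the slope]\label{l:lsc}
Let $0\le\eta_k\to0$, $t_k\to t$ and $z_k\wto z$. If $h_k\in\cH_{\eta_k}(t_k,z_k)$ and $h_k\wto h$ in $L^2(\Omega)$, then $h\in\cH(t,z)$. In particular, $\cS(t,z)\le\liminf\cS_{\eta_k}(t_k,z_k)$.
\end{lemma}

\begin{proof}
Fix $\xi\in\cK$ and $\lambda>0$, and put $y:=z-\lambda\xi$ and $\xi_k:=(z_k-y)^+\in\cK$. By convexity,
\[
\cD(z_k\vee y)-\cD(y)=\cD(z_k)-\cD(z_k\wedge y)\le\langle A_qz_k,\xi_k\rangle .
\]
We insert this into \eqref{sub} for $(z_k,h_k,\xi_k)$. Along a subsequence, $\xi_k\to\lambda\xi$ boundedly a.e., and $F_{\eta_k}(t_k,z_k)\to F(t,z)$ a.e.\ on $\{z>0\}$ by Lemma \ref{l:cont}. Since $z_k\vee y\wto z$, Fatou's lemma gives
\[
\cD(z)-\cD(z-\lambda\xi)+\lambda\int F(t,z)\xi\le\lambda\int(\kappa-f'(z)+h)\xi .
\]
Divide by $\lambda$ and let $\lambda\downarrow0$.
\end{proof}

The next lemma estimates the elastic energy released by a finite increment of damage.

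\begin{lemma}[Energy release]\label{l:release}
Let $y\le z$ in $\cZ$, $0<\delta\le\frac14$ and $\lambda>0$. Put $\phi:=z-y$, $B:=\{\phi>\delta z\}$ and $F:=F(t,z)$. Then
\[
\cJ(t,z)-\cJ(t,y)\le(1+C\delta)\int F\phi+C_{\delta,\lambda}\int_B(F+\bar e^2)\phi+\lambda\int_B\big(G(\nabla z)+G(\nabla\phi)\big).
\]
\end{lemma}

\begin{proof}
Let $u\in\cU(z)$ be a minimizer and $e:=e(t,z)$. Let $v\in\cU$ be arbitrary and $\tilde e:=\eps(v+u_D(t))$. For $\iota>0$ put
\[
\theta:=1\wedge\Big(\frac{\phi}{\delta(z+\iota)}-1\Big)^+,\qquad \chi:=1-\theta^{\bar p},
\]
where $\bar p:=p$ if $p<\infty$ and $\bar p:=1$ otherwise. Then $\theta=0$ outside $B$, and $\rho(z)|\nabla\theta|\le C_\delta(|\nabla z|+|\nabla\phi|)\one_B$.

For $0<s\le\frac12$, the function $u+s[\chi(v-u)-2(1-\chi)u]$ is a pointwise convex combination of $u$, $v$ and $0$, and it belongs to $\cU(z)$. We compare its energy with that of $u$, use the convexity of $V$, and let $s\downarrow0$. This gives
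\begin{align*}
\int\big(V(u)-V(v)\big)\le{}&\int g(z)\C e:\big[\chi(\tilde e-e)-2(1-\chi)\eps(u)+(u+v)\odot\nabla\chi\big]\\
&-\int\theta^{\bar p}\big(V(u)+V(v)\big).
\end{align*}
Since $\eps(u)=e-\eps(u_D(t))$, we have $-\C e:\eps(u)\le C\bar e^2$. Let $Y:=\rho(z)|e|(|\nabla z|+|\nabla\phi|)\one_B$, and let $p'$ be the conjugate exponent of $p$. The term containing $\nabla\chi$ is at most
\[
C_\delta\,\theta^{\bar p-1}(|u|+|v|)Y\le\theta^{\bar p}\big(V(u)+V(v)\big)+C_\delta Y^{p'}.
\]
Therefore
\begin{equation}\label{rel1}
\int\big(V(u)-V(v)\big)\le\int\chi g(z)\C e:(\tilde e-e)+R,\qquad R:=C\int_Bg(z)\bar e^2+C_\delta\int Y^{p'}.
\end{equation}
By dominated convergence, \eqref{rel1} also holds for $\iota=0$, with $\chi$ defined on $\{z>0\}$. Now $y\ge z/2$ on $\{\chi>0\}$, and there $\chi g(z)\C e:\tilde e\le g(y)W(\tilde e)+\chi^2\frac{g(z)^2}{g(y)}W(e)$. Hence
\[
\cJ(t,z)-\cE(t,v,y)\le\int_{\{z>0\}}\Big(g(z)-2\chi g(z)+\chi^2\frac{g(z)^2}{g(y)}\Big)W(e)+R .
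\]
By \eqref{g}, the bracket is at most $Cg(z)$ on $B$. Outside $B$ it equals $\frac{g(z)}{g(y)}(g(z)-g(y))\le(1+C\delta)g'(z)\phi$.

By \eqref{pq}, $\frac1{p'}=\frac12+\frac1r$ for some $r\in[2,q]$. Young's inequality and \eqref{G} thus give
\[
C_\delta Y^{p'}\le\big(C_{\delta,\lambda}\,g(z)W(e)+\lambda G(\nabla z)+\lambda G(\nabla\phi)\big)\one_B .
\]
Finally, $g(z)\le Czg'(z)\le C_\delta g'(z)\phi$ on $B$. It remains to take the infimum over $v$.
\end{proof}

Consider a curve $(\st,\sz):[0,1]\to[0,T]\times\cZ$ such that $\st$ is Lipschitz and nondecreasing, and $\sz$ is nonincreasing, bounded in $W^{1,q}(\Omega)$ and continuous in $L^2(\Omega)$. By Lemma \ref{l:lsc}, the function $\sS:=\cS(\st,\sz)$ is lower semicontinuous, so $O:=\{\sS>0\}$ is open in $[0,1]$.

\begin{definition}\label{d:adm}
Such a curve is \emph{admissible} if $\sz$ is locally absolutely continuous on $O$ with values in $L^2(\Omega)$, if $\int_O\sS\|\sz'\|_2\dd s<\infty$, and if $\st$ is constant on every interval on which $\sS\equiv\infty$.
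\end{definition}

\begin{theorem}[Chain rule inequality]\label{thm:chain}
Every admissible curve satisfies
\begin{equation}\label{chain}
\begin{aligned}
&\cI(\st(0),\sz(0))-\cI(\st(1),\sz(1))+\int_0^1\cP(\st,\sz)\st'\dd s\\
&\qquad\le\kappa\|\sz(0)-\sz(1)\|_1+\int_O\int_\Omega h(\st,\sz)|\sz'|\dd x\dd s .
\end{aligned}
\end{equation}
\end{theorem}

The inner integral is understood to be zero when $\sz'(s)=0$, and it is at most $\sS\|\sz'\|_2$. After an affine change of parameter, the theorem applies on any compact interval. We postpone its proof to Section \ref{ss:chain}.

\section{\bf Estimates for the time-discrete solutions}\label{s:3}

Fix $z^0\in\cZ$, $\eta\in[0,1]$, $\epsilon>0$ and a uniform partition $t^n=n\tau$ of $[0,T]$. We choose recursively
\begin{equation}\label{scheme}
z^{n+1}\in\operatorname{Argmin}\Big\{\cI_\eta(t^{n+1},z)+\kappa\|z-z^n\|_1+\frac\epsilon{2\tau}\|z-z^n\|_2^2:\ z\in\cZ,\ z\le z^n\Big\}.
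\end{equation}
Minimizers exist by Lemma \ref{l:cont}. Let $\widehat z$ be the piecewise affine interpolant. For $t\in(t^n,t^{n+1}]$ put $\overline t(t):=t^{n+1}$, $\overline z(t):=z^{n+1}$ and $\underline z(t):=z^n$, and let $\overline t(0):=0$, $\overline z(0):=z^0$.

\begin{proposition}\label{p:discrete}
There are $y^n\in\cZ$ such that, with
\[
\alpha^n:=\frac\epsilon{2\tau}\|z^{n+1}-z^n\|_2^2,\qquad \beta^n:=\frac\tau{2\epsilon}\cS_\eta(t^{n+1},y^n)^2,
\]
the following discrete energy-dissipation inequality holds for every $n$:
\begin{equation}\label{dei}
\cI_\eta(t^n,z^n)+\kappa\|z^0-z^n\|_1+\sum_{j<n}(\alpha^j+\beta^j)\le\cI_\eta(0,z^0)+\int_0^{t^n}\cP_\eta(t,\underline z(t))\dd t .
\end{equation}
Moreover, with $C$ independent of $n,\eta,\epsilon,\tau$,
\begin{equation}\label{apriori}
\cD(z^n)+\cD(y^n)+\sum_j(\alpha^j+\beta^j)\le C,\qquad \|z^{n+1}-z^n\|_2^2+\|y^n-z^n\|_2^2\le C\frac\tau\epsilon .
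\end{equation}
\end{proposition}

\begin{proof}
For $0<r\le\tau$ let $y_r$ solve \eqref{scheme} with $\frac\epsilon{2r}$ in place of $\frac\epsilon{2\tau}$. Given $\xi\in\cK$, use the competitor $\tilde y:=(y_r-\lambda\xi)^+$. We have $\cD(\tilde y)\le\cD(y_r-\lambda\xi)$, and, using Lemma \ref{l:U}(b) if $\eta=0$,
\[
\cJ_\eta(t^{n+1},\tilde y)\le\cJ_\eta(t^{n+1},y_r)-\int\big(g(y_r)-g(\tilde y)\big)W(e_\eta(t^{n+1},y_r)).
\]
Divide the minimality inequality by $\lambda$ and let $\lambda\downarrow0$. Fatou's lemma gives \eqref{sub} for $y_r$ with $h=\frac\epsilon r(z^n-y_r)$, except that the right-hand side is integrated over $\{y_r>0\}$ only. Since $f'(0)\le\kappa$, we may extend this integral to $\Omega$. Thus $\cS_\eta(t^{n+1},y_r)\le\frac\epsilon r\|y_r-z^n\|_2$.

De Giorgi's identity for variational interpolants \cite[Thm.~3.1.4]{AGS08} reads
\[
\cI_\eta(t^{n+1},z^{n+1})+\kappa\|z^{n+1}-z^n\|_1+\alpha^n+\int_0^\tau\frac\epsilon{2r^2}\|y_r-z^n\|_2^2\dd r=\cI_\eta(t^{n+1},z^n).
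\]
Let $y^n:=y_r$ for some $r$ at which the integrand does not exceed its mean. Then the integral is at least $\beta^n$, and summation gives \eqref{dei}. The bounds \eqref{apriori} follow from \eqref{dei}, from $|\cP_\eta|\le C$, and from comparing $y^n$ with $z^n$.
\end{proof}

\section{\bf Existence of viscous solutions}\label{s:4}

The viscous version of \eqref{system-b} can be written as $\epsilon z_t=-(\mathrm D_z\cI-\kappa)^+$. We solve it globally in time, through complete damage.

\begin{theorem}\label{thm:visc}
For every $\epsilon>0$ and $z^0\in\cZ$ there is a curve $z:[0,T]\to\cZ$, bounded in $W^{1,q}(\Omega)$, with $z\in H^1(0,T;L^2(\Omega))$ and $z(0)=z^0$, such that $\epsilon z'(t)=-h(t,z(t))$ for almost all $t$, and for all $t$
\[
\cI(t,z(t))+\kappa\|z^0-z(t)\|_1+\epsilon\int_0^t\|z'\|_2^2\dd r=\cI(0,z^0)+\int_0^t\cP(r,z(r))\dd r .
\]
\end{theorem}

\begin{proof}
Let $\tau,\eta\to0$. By \eqref{apriori} and the Arzel\`a--Ascoli theorem, a subsequence of $\widehat z$ converges to some $z$, weakly in $H^1(0,T;L^2(\Omega))$ and uniformly in $L^2(\Omega)$. The piecewise constant interpolants of $z^n$ and $y^n$ have the same uniform limit. Lemmas \ref{l:cont} and \ref{l:lsc} and Fatou's lemma turn \eqref{dei} into
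\[
\int_0^t\Big(\frac\epsilon2\|z'\|_2^2+\frac1{2\epsilon}\cS(r,z)^2\Big)\dd r\le\cI(0,z^0)-\cI(t,z(t))+\int_0^t\cP(r,z)\dd r-\kappa\|z^0-z(t)\|_1 .
\]
In particular, $r\mapsto(r,z(r))$ is admissible. By Theorem \ref{thm:chain}, the right-hand side is at most $-\int_0^t\int h(r,z)z'\dd x\dd r$. Hence $\epsilon z'+h(r,z)=0$ for almost all $r$, and both inequalities are equalities.
\end{proof}

\section{\bf Balanced Viscosity solutions for complete damage}\label{s:5}

\subsection{The solution concept and the main theorem}

For $z_-\ge z_+$ in $\cZ$, the viscous cost of a jump at time $t$ is
\[
\Delta(t;z_-,z_+):=\inf\Big\{\int_O\cS(t,\vartheta)\|\vartheta'\|_2\dd s:\ s\mapsto(t,\vartheta(s))\text{ is admissible},\ \vartheta(0)=z_-,\ \vartheta(1)=z_+\Big\}.
\]
Adding $\kappa\|z_--z_+\|_1$ gives the Finsler cost of \cite{MRS16,KRZ19}. As in \cite{MRS16}, and in contrast to \cite{KRZ19}, transitions have to be absolutely continuous in $L^2(\Omega)$ only where they are unstable.

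A nonincreasing curve $z:[0,T]\to\cZ$ that is bounded in $W^{1,q}(\Omega)$ has one-sided limits $z(t_\pm)\in\cZ$ in $L^2(\Omega)$. We put $z(0_-):=z(0)$ and $z(T_+):=z(T)$. The jump set $\mathrm J_z:=\{t:z(t_-)\ne z(t_+)\}$ is countable, and we define
\[
\mathrm{Jump}(z;[0,t]):=\sum_{r\in\mathrm J_z,\,r\le t}\Delta(r;z(r_-),z(r))+\sum_{r\in\mathrm J_z,\,r<t}\Delta(r;z(r),z(r_+)).
\]

\begin{definition}
Such a curve is a \emph{Balanced Viscosity solution} of \eqref{system} if
\begin{gather}
\cS(t,z(t))=0\qquad\text{for all }t\in[0,T]\setminus\mathrm J_z,\tag{$\mathrm S_{\rm loc}$}\label{S}\\
\cI(t,z(t))+\kappa\|z(0)-z(t)\|_1+\mathrm{Jump}(z;[0,t])=\cI(0,z(0))+\int_0^t\cP(r,z(r))\dd r\tag{E}\label{E}
\end{gather}
for all $t\in[0,T]$.
\end{definition}

At every time, a minimizer $u(t)\in\cU(z(t))$ of $\cE(t,\cdot,z(t))$ provides the displacement. In our main result the initial datum need not be stable, and it may vanish on a part of $\Omega$.

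\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:1}--\ref{a:3}, let $z^0\in\cZ$, and let $(z^n_k)_n$ solve \eqref{scheme} with parameters
\begin{equation}\label{params}
0\le\eta_k\to0,\qquad\epsilon_k\to0,\qquad\tau_k/\epsilon_k\to0 .
\end{equation}
Then there are a subsequence and a Balanced Viscosity solution $z$ of \eqref{system} with $z(0)=z^0$ for which the following hold.
\begin{enumerate}
\item[(i)] For every $t\in[0,T]$,
\begin{gather*}
\overline z_k(t)\to z(t)\ \text{ in }W^{1,q}(\Omega),\qquad \sigma_{\eta_k}(\overline t_k(t),\overline z_k(t))\to\sigma(t,z(t))\ \text{ in }L^2(\Omega),\\
\cI_{\eta_k}(\overline t_k(t),\overline z_k(t))\to\cI(t,z(t)),\qquad \epsilon_k\int_0^{\overline t_k(t)}\|\widehat z_k'\|_2^2\dd r\to\mathrm{Jump}(z;[0,t]).
\end{gather*}
\item[(ii)] No energy is lost in a single step: $\max_n|\cI_{\eta_k}(t^{n+1}_k,z^{n+1}_k)-\cI_{\eta_k}(t^n_k,z^n_k)|\to0$.
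\item[(iii)] For $t\in\mathrm J_z$, the costs $\Delta(t;z(t_-),z(t))$ and $\Delta(t;z(t),z(t_+))$ are attained by transitions $\vartheta$ that follow the viscous flow rule where they are unstable. That is, for almost all $s\in O$ with $\vartheta'(s)\ne0$ there is $\epsilon(s)>0$ such that $\epsilon(s)\vartheta'(s)=-h(t,\vartheta(s))$.
\end{enumerate}
\end{theorem}

\subsection{Optimality of the confinement}

By Remark \ref{r:anti}, the scalar problem needs no confinement. The vectorial problem does.

\begin{proposition}\label{prop:gap}
Let $d=m=2$, $g(z)=z^2$ and $\C=\mathrm{Id}$. Let $V(u)=\frac\nu p|u|^p$ with $\nu\ge0$, $2<p<\infty$ and $\frac1p+\frac1q>\frac12$. Then there are a square $\Omega$ with $\Gamma_D=\partial\Omega$, a smooth time-independent $u_D$, and $z^0\in\cZ$ such that
\begin{equation}\label{gap}
\sup_{s>0}\cJ\big((z^0-s)^+\big)<\cJ(z^0).
\end{equation}
If \eqref{params} holds and $\eta_k>0$ tends to zero fast enough, then $z^1_k\to z^0$ in $L^2(\Omega)$, whereas
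\[
\liminf_{k\to\infty}\big(\cI_{\eta_k}(z^0)-\cI_{\eta_k}(z^1_k)\big)>0 .
\]
In particular, Theorem \ref{thm:main}{\rm(ii)} fails.
\end{proposition}

Here we dropped the argument $t$. The case $V=0$ is included for every $q\ge2$, by taking $\nu=0$ and $p$ close to $2$.

\section{\bf Proofs}\label{s:6}

\subsection{Proof of Theorem \ref{thm:chain}}\label{ss:chain}

In this subsection constants may depend on the curve. On an interval where $\sS\equiv\infty$, both $\st$ and $\sz$ are constant. If $\sS\equiv\infty$ on $[0,1]$, there is therefore nothing to prove. Otherwise the curve is constant up to $s_*:=\inf\{\sS<\infty\}$, and we may assume that $\sS(0)<\infty$. Indeed, it suffices to prove \eqref{chain} on $[s,1]$ for points $s$ of finite slope, to let $s$ tend to $s_*$, and to use the lower semicontinuity of $\cI$.

As is usual for lower energy estimates (cf.\ \cite{DFT05}), we work with suitably chosen Riemann sums.

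\medskip\noindent\textbf{Step 1: the partitions.}
The function $\ell(s):=\st(s)+\|\sz(0)-\sz(s)\|_1$ is continuous and nondecreasing. Fix $n\in\mathbb N$ and put $s_0:=0$. Suppose that $s_i<1$ has been chosen with $\sS(s_i)<\infty$. If $\ell(1)-\ell(s_i)\le\frac1n$, let $s^*:=1$. Otherwise choose $s^*$ with
\[
\tfrac1{2n}\le\ell(s^*)-\ell(s_i)\le\tfrac1n\quad\text{and}\quad\sS(s^*)<\infty .
\]
This is possible because $\ell$ is not constant on the interval defined by the first condition. If $\sS(s_i)\le n^{-2}$, put $s_{i+1}:=s^*$. If $\sS(s_i)>n^{-2}$, we call $i$ \emph{regular}, and we let $s_{i+1}$ be the first point of $[s_i,s^*]$ at which $(1+\frac1n)\sS\le\sS(s_i)$, or $s^*$ if there is no such point. By lower semicontinuity, $s_{i+1}$ is well defined and $s_{i+1}>s_i$.

The case $s_{i+1}=s^*$ occurs at most $Cn$ times. In all other steps $\sS$ exceeds $n^{-2}$ and decreases by a fixed factor. So the construction ends with $s_N=1$ for some finite $N$. Suppressing the index $n$, we write
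\[
t_i:=\st(s_i),\quad z_i:=\sz(s_i),\quad\phi_i:=z_i-z_{i+1},\quad F_i:=F(t_i,z_i),\quad h_i:=h(t_i,z_i),\quad B_i^\delta:=\{\phi_i>\delta z_i\}.
\]
Sums run over $0\le i<N$. Let $i(s)$ be the index with $s\in[s_i,s_{i+1})$. Put $h^n(s):=h_{i(s)}$ if $i(s)$ is regular, and $h^n(s):=0$ otherwise. Then
\begin{equation}\label{hn}
\|h^n(s)\|_2\le(1+\tfrac1n)\sS(s).
\end{equation}
For regular $i$ we have $[s_i,s_{i+1})\subset O$ and $\phi_i=\int_{s_i}^{s_{i+1}}|\sz'|\dd s$, and at most $Cn$ indices are not regular. Hence, for all measurable $\theta_i:\Omega\to[0,1]$,
\begin{equation}\label{riemann}
\sum_i\int h_i\theta_i\phi_i\le\int_O\int_\Omega h^n(s)\,\theta_{i(s)}|\sz'(s)|\dd x\dd s+\frac Cn .
\end{equation}
Let $0<\sS(s)<\infty$. By Lemma \ref{l:lsc}, $i(s)$ is regular for large $n$, and every weak limit point of $h^n(s)$ lies in $\cH(\st(s),\sz(s))$. By \eqref{hn} it is the element of least norm. Thus $h^n(s)\wto h(\st(s),\sz(s))$, which also shows that the limit is measurable in $s$. Dominated convergence yields
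\begin{equation}\label{main-term}
\limsup_{n\to\infty}\sum_i\int h_i\phi_i\le\int_O\int_\Omega h(\st,\sz)|\sz'|\dd x\dd s .
\end{equation}

\medskip\noindent\textbf{Step 2: bounds that are uniform in $n$.}
Put $b_i:=\kappa+\|f'\|_\infty+h_i$ and
\[
\mu_i(\xi):=\int b_i\xi-\langle A_qz_i,\xi\rangle,\qquad \cB_i:=G(\nabla z_{i+1})-G(\nabla z_i)+\mathrm DG(\nabla z_i)\cdot\nabla\phi_i\ge0 .
\]
By \eqref{sub},
\begin{equation}\label{mu}
\mu_i(\xi)\ge\int F_i\xi\ge0\qquad\text{for all }\xi\in\cK,
\end{equation}
so the linear functional $\mu_i$ is monotone. We have the identity $\mu_i(\phi_i)+\int\cB_i=\cD(z_{i+1})-\cD(z_i)+\int b_i\phi_i$. Together with \eqref{hn}, \eqref{riemann} and \eqref{G}, it gives
\begin{equation}\label{basic}
\sum_i\Big(\mu_i(\phi_i)+\int\cB_i\Big)\le C,\qquad\sum_i\int\big(F_i\phi_i+G(\nabla\phi_i)\big)\le C .
\end{equation}
Let $\xi:=(\phi_i-\delta z_i)^+\le\phi_i$ and $w_i:=(1+|\nabla z_i|^2)^{(q-2)/2}$. Then
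\[
\mu_i(\phi_i)\ge\mu_i(\xi)\ge-\langle A_qz_i,\xi\rangle\ge\int_{B_i^\delta}w_i\Big(\frac\delta2|\nabla z_i|^2-\frac1{2\delta}|\nabla\phi_i|^2\Big).
\]
Since $w_i|\nabla\phi_i|^2\le C\cB_i$, we obtain
\begin{equation}\label{gradB}
\sum_i\int_{B_i^\delta}\big(G(\nabla z_i)+G(\nabla\phi_i)\big)\le C_\delta .
\end{equation}
Ehrling's lemma gives $\|\phi_i\|_2^2\le\lambda\|\nabla\phi_i\|_2^2+C_\lambda\|\phi_i\|_1^2$ for every $\lambda>0$, and $\|\phi_i\|_1\le\frac1n$. Moreover, $\Phi_n:=\max_i\phi_i$ satisfies $|\nabla\Phi_n|^q\le\sum_i|\nabla\phi_i|^q$. By \eqref{basic}, therefore,
\begin{equation}\label{Phi}
\sum_i\|\phi_i\|_2^2\to0\qquad\text{and}\qquad\Phi_n\wto0\ \text{ in }W^{1,q}(\Omega).
\end{equation}

\medskip\noindent\textbf{Step 3: the source terms.}
We claim that for every $\delta>0$
\begin{equation}\label{sources}
\sum_i\int_{B_i^\delta}(b_i+\bar e^2)\phi_i\to0 .
\end{equation}
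Let $a>0$. At a point where $\Phi_n\le\delta a$, membership in $B_i^\delta$ forces $z_i<a$. Hence $\sum_i\phi_i\one_{B_i^\delta}\le a+\one_{\{\Phi_n>\delta a\}}$. This sum is bounded by $1$, and by \eqref{Phi} it tends to zero in measure. That takes care of all terms in \eqref{sources} except the one containing $h_i$. By \eqref{hn} and \eqref{riemann}, the latter is at most
\[
2\int_O\sS(s)\big\|\one_{B^\delta_{i(s)}}\sz'(s)\big\|_2\dd s+\frac Cn .
\]
For fixed $s$, we have $B^\delta_{i(s)}\subset\{\Phi_n>\delta\sz(s)\}$, so the indicator tends to zero in measure on $\{\sz(s)>0\}$. On $\{\sz(s)=0\}$ we have $\sz'(s)=0$, because $\sz$ is nonnegative and nonincreasing. Dominated convergence proves \eqref{sources}.

The purpose of the next two steps is to prove that
\begin{equation}\label{key}
\sum_i\int_{B_i^\delta}F_i\phi_i\to0\qquad\text{for every }\delta>0 .
\end{equation}

\medskip\noindent\textbf{Step 4: away from complete damage.}
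We show that
\begin{equation}\label{high}
\sum_i\int_{\{\phi_i>a\}}F_i\phi_i\to0\qquad\text{for every }a>0 .
\end{equation}
Let $\Xi\in\cZ$. Write $G_i:=G(\nabla z_i)$, $\pi_i:=\mathrm DG(\nabla z_i)$ and $\omega_i:=1+\frac12(z_i+z_{i+1})\in[1,2]$. Then $\nabla(\omega_i\phi_i)=(1+z_{i+1})\nabla\phi_i+\phi_i\nabla z_i$ and $-\pi_i\cdot\nabla\phi_i\le G_{i+1}-G_i$. It follows that
\begin{align*}
-\pi_i\cdot\nabla(\Xi^q\omega_i\phi_i)\le{}&\Xi^q\big[(1+z_{i+1})G_{i+1}-(1+z_i)G_i\big]\\
&+\phi_i\big[\Xi^q(G_i-\pi_i\cdot\nabla z_i)-q\omega_i\Xi^{q-1}\pi_i\cdot\nabla\Xi\big].
\end{align*}
The last bracket vanishes where $\Xi=0$. Elsewhere, by convexity, it is at most $\Xi^qG(-q\omega_i\nabla\Xi/\Xi)\le CG(\nabla\Xi)$. We use $\Xi^q\omega_i\phi_i$ in \eqref{mu} and sum over $i$. The first bracket telescopes, and $\sum_i\phi_i\le1$. With \eqref{hn} and \eqref{riemann} we arrive at
\begin{equation}\label{cap}
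\limsup_{n\to\infty}\sum_i\int F_i\phi_i\,\Xi^q\le C\Big(\cD(\Xi)+\int\Xi\big(1+G(\nabla\sz(1))\big)+\int_O\sS\|\Xi\sz'\|_2\dd s\Big).
\end{equation}
The right-hand side tends to zero as $\Xi\to0$ in $W^{1,q}(\Omega)$.

Next, $\Phi_n\le2\Phi_{n'}$ for fixed $n'$ and all large $n$. Indeed, once $\frac1n$ is smaller than every positive increment of $\ell$ in the partition $n'$, no interval of the partition $n$ contains an interval of the partition $n'$ on which $\sz$ is nonconstant. By \eqref{Phi} and Mazur's lemma, there is a finite convex combination $\bar\Phi$ of the $\Phi_{n'}$ with arbitrarily small $W^{1,q}$-norm, and $\Phi_n\le2\bar\Phi$ for large $n$. The function $\Xi:=1\wedge(2\bar\Phi/a)$ then equals $1$ on all the sets $\{\phi_i>a\}$. So \eqref{cap} implies \eqref{high}.

\medskip\noindent\textbf{Step 5: near complete damage.}
We first record how the quantity in \eqref{basic} is distributed over the levels of $z$. For $r>0$ let
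\[
\Theta_n(r):=\sum_i\Big(\mu_i(z_i\wedge r-z_{i+1}\wedge r)+\int_{\{z_{i+1}<r\}}\cB_i\Big).
\]
These functions are nondecreasing, nonnegative and uniformly bounded. By Helly's theorem, a subsequence $(\Theta_l)$ converges pointwise to a function $\Theta$. The limit $\Theta(0_+)$ may be positive, but in any case
\begin{equation}\label{tail}
\varpi(a):=\Theta(4a)-\Theta(0_+)+\int_{\{0<\sz(0)<4a\}}G(\nabla\sz(0))\longrightarrow0\qquad\text{as }a\downarrow0 .
\end{equation}

Now fix $n$, $0<\lambda\le\delta<1$ and $0<a'<a/2$. Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, with $\zeta=1$ on $[2a',a]$, $\zeta=0$ outside $(a',2a)$, and $|r\zeta'(r)|\le2$. Define
\[
\xi_i:=\zeta(z_i)(\phi_i-\delta z_i)^+,\qquad\tilde z_i:=z_i+\lambda\xi_i,\qquad R_i(x):=[z_i(x),\tilde z_i(x))\subset\R .
\]
Note that $0\le\xi_i\le\phi_i\one_{B_i^\delta}\le z_i$ and $|\nabla\xi_i|\le(|\nabla\phi_i|+3|\nabla z_i|)\one_{B_i^\delta}$. The essential observation is that
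\begin{equation}\label{disjoint}
\text{for almost every $x$, the intervals $R_i(x)$ are pairwise disjoint subsets of $(a',4a)$.}
\end{equation}
Indeed, if $R_i(x)\ne\emptyset$, then $a'<z_i(x)<2a$ and $x\in B_i^\delta$. For $i'>i$ we then have, at $x$,
\[
\tilde z_{i'}\le(1+\lambda)z_{i+1}\le(1+\delta)(1-\delta)z_i<z_i .
\]

We claim that
\begin{equation}\label{calib}
\sum_i\big(\cD(z_i)-\cD(\tilde z_i)\big)\le\varpi(a).
\end{equation}
The argument is a discrete version of the classical calibration by a field of extremals. Here the field consists of the earlier graphs of $\sz$, which are only subsolutions.

Take a partition with index $l$ from the above subsequence. Denote its nodes by $s^l_j$, its states by $y_j$, and the objects of Step 2 by $\mu^l_j$ and $\cB^l_j$. Let $j(i)$ be the last index with $s^l_j\le s_i$. For $j<j(i)$ put $\psi_{ij}:=y_j\wedge\tilde z_i-y_{j+1}\wedge\tilde z_i\in\cK$. Since $y_{j+1}\ge z_i$, the value of $\psi_{ij}$ is the length of $[y_{j+1},y_j]\cap R_i$, and $\psi_{ij}>0$ implies $y_{j+1}\in R_i$. We have
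\[
G(\nabla(y_{j+1}\wedge\tilde z_i))-G(\nabla(y_j\wedge\tilde z_i))\le\one_{\{\psi_{ij}>0\}}\cB^l_j-\mathrm DG(\nabla y_j)\cdot\nabla\psi_{ij}.
\]
On $\{\psi_{ij}=0\}$ both sides vanish. On $\{\psi_{ij}>0\}$ the left-hand side equals $G(\nabla y_{j+1})-G(\nabla y_{j+1}+\nabla\psi_{ij})$, and the inequality says that $G$ lies above its tangent plane at $\nabla y_j$.

We integrate, use $-\langle A_qy_j,\psi_{ij}\rangle\le\mu^l_j(\psi_{ij})$, and sum over $j<j(i)$ and over $i$. By \eqref{disjoint}, for each $j$ the sum $\sum_i\psi_{ij}$ is at most the length of $[y_{j+1},y_j]\cap(a',4a)$, and $\sum_i\one_{\{\psi_{ij}>0\}}\le\one_{\{a'\le y_{j+1}<4a\}}$. As $\mu^l_j$ is monotone, we obtain
\begin{equation}\label{calib2}
\sum_i\big(\cD(y_{j(i)}\wedge\tilde z_i)-\cD(\sz(0)\wedge\tilde z_i)\big)\le\Theta_l(4a)-\Theta_l(a').
\end{equation}
As $l\to\infty$ we have $y_{j(i)}\wedge\tilde z_i\wto z_i$, and the limit of the right-hand side is at most $\Theta(4a)-\Theta(0_+)$. Furthermore, since $\sz(0)\ge z_i$,
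\[
\cD(\sz(0)\wedge\tilde z_i)\le\cD(\tilde z_i)+\int_{\{\sz(0)\in R_i\}}G(\nabla\sz(0)).
\]
By \eqref{disjoint}, the sets $\{\sz(0)\in R_i\}$ are disjoint subsets of $\{0<\sz(0)<4a\}$. So \eqref{calib} follows from \eqref{calib2} and the lower semicontinuity of $\cD$.

On the other hand, \eqref{G} and \eqref{gradB} give
\[
\sum_i\big(\cD(\tilde z_i)-\cD(z_i)-\lambda\langle A_qz_i,\xi_i\rangle\big)\le C_\delta\lambda^2 .
\]
We combine this with \eqref{calib} and \eqref{mu} and find
\[
\sum_i\int F_i\xi_i\le\sum_i\int_{B_i^\delta}b_i\phi_i+\frac{\varpi(a)}\lambda+C_\delta\lambda .
\]
The right-hand side does not depend on $a'$, and $\xi_i\ge\phi_i/2$ on $B_i^{2\delta}\cap\{2a'\le z_i\le a\}$. Let $a'\downarrow0$ and then $n\to\infty$. On $B_i^{2\delta}\cap\{z_i>a\}$ we have $\phi_i>2\delta a$, so \eqref{sources} and \eqref{high} yield
\[
\limsup_{n\to\infty}\sum_i\int_{B_i^{2\delta}}F_i\phi_i\le\frac{2\varpi(a)}\lambda+2C_\delta\lambda .
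\]
Let $a\downarrow0$, using \eqref{tail}, and then $\lambda\downarrow0$. This proves \eqref{key}.

\medskip\noindent\textbf{Step 6: conclusion.}
By the convexity of $\cD$, and by \eqref{sub} with $\xi=\phi_i$,
\[
\cD(z_i)-\cD(z_{i+1})+\int\big(f(z_i)-f(z_{i+1})\big)+\int F_i\phi_i\le\int(\kappa+h_i)\phi_i+C\|\phi_i\|_2^2 .
\]
We add the estimate of Lemma \ref{l:release} and sum over $i$. By \eqref{main-term}, \eqref{basic}--\eqref{sources} and \eqref{key},
\[
\limsup_{n\to\infty}\sum_i\big(\cI(t_i,z_i)-\cI(t_i,z_{i+1})\big)\le\kappa\|\sz(0)-\sz(1)\|_1+\int_O\int_\Omega h(\st,\sz)|\sz'|\dd x\dd s+C\delta+C_\delta\lambda .
\]
The sum on the left equals
\[
\cI(\st(0),\sz(0))-\cI(\st(1),\sz(1))+\int_0^1\cP(\st(s),z_{i(s)+1})\,\st'(s)\dd s,
\]
which converges to the left-hand side of \eqref{chain} by Lemma \ref{l:cont}. It remains to let $\lambda\downarrow0$ and then $\delta\downarrow0$. \qed

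\subsection{Proof of Theorem \ref{thm:main}}

We use the reparameterization technique of \cite{EM06,MRS16}, and return to physical time at the end. Subsequences are not relabeled.

\medskip\noindent\textbf{Step 1: compactness.}
Define nodes $0=s^0_k<s^1_k<\dots$ by
\[
s^{n+1}_k-s^n_k:=L_k^{-1}\big(\tau_k+\|z^{n+1}_k-z^n_k\|_1+\alpha^n_k+\beta^n_k\big),
\]
where $L_k$ is chosen so that the last node is $1$. By \eqref{apriori}, $L_k\le C$. Let $(\st_k,\sz_k)$ be the piecewise affine curve with value $(t^n_k,z^n_k)$ at $s^n_k$. On $(s^n_k,s^{n+1}_k]$ put
\[
\sS_k:=\cS_{\eta_k}(t^{n+1}_k,y^n_k),\qquad\sd_k:=\sS_k\|\sz_k'\|_2=\frac{2\sqrt{\alpha^n_k\beta^n_k}}{s^{n+1}_k-s^n_k}.
\]
Then $\st_k'+\|\sz_k'\|_1+\sd_k\le C$ and $\int_0^1\sS_k^2\,\st_k'\dd s\le C\epsilon_k$. Along a subsequence, $\st_k\to\st$ weakly$^*$ in $W^{1,\infty}(0,1)$, $\sz_k\to\sz$ uniformly in $L^2(\Omega)$, and $\sd_k\to\sd$ weakly$^*$ in $L^\infty(0,1)$. By \eqref{apriori}, \eqref{params} and Lemma \ref{l:lsc},
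\begin{equation}\label{liminfS}
\liminf_{k\to\infty}\sS_k(s_k)\ge\sS(s):=\cS(\st(s),\sz(s))\qquad\text{whenever }s_k\to s .
\end{equation}
Let $[s,s']\subset O=\{\sS>0\}$ and $0<c<\min_{[s,s']}\sS$. By \eqref{liminfS}, $\sS_k\ge c$ on $(s,s']$ for large $k$. Hence $\st(s')=\st(s)$ and $c\|\sz(s')-\sz(s)\|_2\le\int_s^{s'}\sd\dd r$. So on $O$ the function $\st$ is locally constant, $\sz$ is locally Lipschitz in $L^2(\Omega)$, and $\sS\|\sz'\|_2\le\sd$ almost everywhere. In particular, $(\st,\sz)$ is admissible.

\medskip\noindent\textbf{Step 2: the parameterized energy balance.}
Let $s_k=s_k^{n_k}$ be any sequence of nodes that converges to some $s$. Then \eqref{dei} reads
\begin{multline*}
\cI_{\eta_k}(t_k^{n_k},z_k^{n_k})+\kappa\|z^0-z_k^{n_k}\|_1+\int_0^{s_k}\sd_k\dd r+\sum_{n<n_k}\Big(\sqrt{\alpha^n_k}-\sqrt{\beta^n_k}\Big)^2\\
\le\cI_{\eta_k}(0,z^0)+\int_0^{s_k}\cP_{\eta_k}(\st_k,\underline z_k(\st_k))\,\st_k'\dd r .
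\end{multline*}
By Lemma \ref{l:cont}, $\cP_{\eta_k}(\st_k,\underline z_k(\st_k))\to\cP(\st,\sz)$ pointwise and boundedly. In the limit we obtain the inequality ``$\le$'' in
\begin{equation}\label{pbal}
\cI(\st(s),\sz(s))+\kappa\|z^0-\sz(s)\|_1+\int_{O\cap[0,s]}\sS\|\sz'\|_2\dd r=\cI(0,z^0)+\int_0^s\cP(\st,\sz)\st'\dd r .
\end{equation}
Theorem \ref{thm:chain} gives the opposite inequality. Therefore none of the terms loses anything in the limit passage, and the sum of squares tends to zero. By the Cauchy--Schwarz inequality, $\sum_{n<n_k}(2\alpha^n_k-2\sqrt{\alpha^n_k\beta^n_k})\to0$. We conclude that
\begin{equation}\label{conv}
\cI_{\eta_k}(t_k^{n_k},z_k^{n_k})\to\cI(\st(s),\sz(s)),\qquad\sum_{n<n_k}2\alpha^n_k\to\int_{O\cap[0,s]}\sS\|\sz'\|_2\dd r .
\end{equation}

If two consecutive nodes converge to $s\le s'$, then $(\st,\sz)$ is constant on $[s,s']$, by \eqref{apriori} and \eqref{params}. This has two consequences. First, \eqref{pbal} holds for every $s\in[0,1]$. Second, \eqref{conv}, applied along subsequences to both nodes, proves (ii).

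Comparing \eqref{pbal} with \eqref{chain}, we also see that
\begin{equation}\label{CS}
\int h(\st,\sz)|\sz'|=\|h(\st,\sz)\|_2\|\sz'\|_2\qquad\text{for almost all $s\in O$ with $\sz'(s)\ne0$.}
\end{equation}

\medskip\noindent\textbf{Step 3: back to physical time.}
Let $\varsigma_k(t)$ be the node at which $\st_k=\overline t_k(t)$. By Helly's theorem we may assume that $\varsigma_k(t)\to\varsigma(t)$ for all $t$. Then $\st(\varsigma(t))=t$, $\varsigma(0)=0$ and $\varsigma(T)=1$. Set $z(t):=\sz(\varsigma(t))$. We have
\[
\st^{-1}(t)=[\varsigma(t_-),\varsigma(t_+)],\qquad z(t_\pm)=\sz(\varsigma(t_\pm)).
\]
If $t\notin\mathrm J_z$, then $\sz$ is constant on $\st^{-1}(t)$. If $\cS(t,z(t))$ were positive, this interval would lie in $O$, and $\st$ would be constant in a neighborhood of it. This is impossible, and \eqref{S} follows.

Let $t\in\mathrm J_z$. The restrictions of $\sz$ to $[\varsigma(t_-),\varsigma(t)]$ and to $[\varsigma(t),\varsigma(t_+)]$ are admissible transitions. Let $z_-$ and $z_+$ be the endpoints of either one. By \eqref{pbal}, its cost is $\cI(t,z_-)-\cI(t,z_+)-\kappa\|z_--z_+\|_1$. By Theorem \ref{thm:chain}, no admissible transition between $z_-$ and $z_+$ costs less. Together with \eqref{CS}, this proves (iii).

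Each of the countably many components of $O$ lies in one interval $\st^{-1}(t)$. Hence
\[
\int_{O\cap[0,\varsigma(t)]}\sS\|\sz'\|_2\dd s=\mathrm{Jump}(z;[0,t]).
\]
Moreover, $\sz(s)=z(\st(s))$ wherever $\st'(s)>0$. So \eqref{pbal} at $s=\varsigma(t)$ is \eqref{E}, and $z$ is a Balanced Viscosity solution.

Finally, $\overline z_k(t)=\sz_k(\varsigma_k(t))\wto z(t)$. The convergence of energies and dissipations in (i) is \eqref{conv}, and that of the stresses follows from Lemma \ref{l:cont}. The same lemma now shows that $\cD(\overline z_k(t))\to\cD(z(t))$. By \eqref{G}, the convergence in $W^{1,q}(\Omega)$ is therefore strong. \qed

\subsection{Proof of Proposition \ref{prop:gap}}

We build a self-similar truss in which each stage amplifies the displacement by a factor $N>1$. A displacement in $H^1$ behaves as if the infinitely remote end of the truss were clamped. An arbitrarily small amount of further damage sets that end free.

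\medskip\noindent\textbf{Step 1: the truss.}
Since $\frac1p+\frac1q>\frac12$, we can choose $N\in(1,2)$ and $\theta\in(0,1)$ with
\[
N^p<4\qquad\text{and}\qquad N^q\theta^{2q-1}>2^{q-2}.
\]
In particular $N\theta>1$. Let $\Omega:=(0,5)^2$. Put $\mathbf e_j:=(1,0)$ for even $j$ and $\mathbf e_j:=(0,1)$ for odd $j$. For $j\ge0$ let
\[
\mathbf n_j:=N\mathbf e_j+\mathbf e_{j+1},\quad P_j:=\sum_{i\ge j}2^{-i}\mathbf n_i,\quad Q_j:=(P_j\cdot\mathbf e_j)\mathbf e_j\in\partial\Omega,\quad T_j:=[Q_j,P_j]\cup[P_j,P_{j+1}].
\]
To $T_0$ we add the \emph{driving bar}, the horizontal segment from $P_0$ to the right side of $\Omega$. The bars of $T_j$ have length $\approx2^{-j}$, and different bars meet only at the points $P_j$. Apart from the driving bar, the map $(x_1,x_2)\mapsto\frac12(x_2,x_1)$ takes $T_j$ to $T_{j+1}$.

For small $\gamma>0$ put $\delta_j:=\gamma(\theta/2)^j$, $\zeta_j:=(N\theta)^{-j}$ and
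\[
z^0:=\sup_{j\ge0}\ \zeta_j\Big(1\wedge\big(2-\operatorname{dist}(\cdot,T_j)/\delta_j\big)^+\Big).
\]
Then $z^0\in\cZ$, because $\sum_j\zeta_j^q\delta_j^{1-q}2^{-j}<\infty$. Let $u_D:=\lambda w_D$ with $\lambda>0$, where $w_D$ is smooth, vanishes on both coordinate axes, and equals $\mathbf e_0$ near the driving bar. The constants below do not depend on $\gamma$ and $\lambda$.

\medskip\noindent\textbf{Step 2: the lower bound.}
Let $u\in H^1_D$, $w:=(u+u_D)/\lambda$ and $E:=\int(z^0)^2|\eps(w)|^2$. Extend $w$ by $0$ across the axes, and by $\mathbf e_0$ beyond the end of the driving bar. Let $\bar w_j$ be the mean of $w$ over the disc of radius $\delta_j$ about $P_j$.

On the $\delta_j$-neighborhood of $T_j$, the $L^2$-norm of $\eps(w)$ is at most $\sqrt E/\zeta_j$. Consider the means of $w$ over the discs of radius $\delta_j$ at the two ends of a bar of $T_j$. Integrating along segments parallel to the bar, we see that their longitudinal components differ by at most
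\[
C(2^{-j}/\delta_j)^{1/2}\sqrt E/\zeta_j=C(E/\gamma)^{1/2}N^j\theta^{j/2}.
\]
An infinitesimal rigid motion has the same mean over concentric discs. By Korn's inequality, the means of $w$ over the discs of radii $\delta_j$ and $\delta_{j+1}$ about $P_{j+1}$ therefore differ by at most $C\sqrt E/\zeta_j$. Consequently
\[
|\bar w_j\cdot\mathbf e_{j+1}|+|(\bar w_j-\bar w_{j+1})\cdot\mathbf n_j|\le C(E/\gamma)^{1/2}N^j\theta^{j/2}.
\]
For $X_j:=N^{-j}\bar w_j\cdot\mathbf e_j$ this gives $|X_j-X_{j+1}|\le C(E/\gamma)^{1/2}\theta^{j/2}$, and the driving bar gives $|X_0-1|\le C(E/\gamma)^{1/2}$. Since $w\in L^r$ for all $r<\infty$ and $|\bar w_j|\le\|w\|_r\,\delta_j^{-2/r}$, we have $X_j\to0$. Summation yields $E\ge c\gamma$. Thus
\begin{equation}\label{lower}
\cJ(z^0)\ge c\lambda^2\gamma .
\end{equation}

\medskip\noindent\textbf{Step 3: the upper bound.}
Prescribe the displacement $N^j\mathbf e_j$ at $P_j$, the displacement $0$ at $Q_j$, and $\mathbf e_0$ at the outer end of the driving bar. At the two ends of each bar, these values have the same longitudinal component $w_\parallel$. On the $3\delta_j$-neighborhood of a bar of $T_j$, with coordinates $y_1$ along the bar and $y_2$ across it, define
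\[
w^*:=\big(w_\parallel-y_2\,\omega'(y_1),\ \omega(y_1)\big).
\]
Here $\omega$ interpolates smoothly between the transversal components of the end values, and $\omega'=0$ outside the middle third of the bar. For small $\gamma$ these definitions agree where neighborhoods overlap, and $w^*=w_D$ on $\partial\Omega$. The strain vanishes except on the middle thirds. There $z^0\le\zeta_j$ and $|\eps(w^*)|=|y_2\,\omega''|\le C\delta_j4^jN^j$. Hence
\[
\int(z^0)^2|\eps(w^*)|^2\le C\sum_j\zeta_j^2\delta_j^3\,8^jN^{2j}=C\gamma^3\sum_j\theta^j,\qquad\int|w^*|^p\le C\sum_jN^{jp}4^{-j}\le C,
\]
where the integrals are over the domain of $w^*$.

For $s>0$, the set $\{z^0>s\}$ lies in the $2\delta_j$-neighborhoods of finitely many $T_j$. Let $\varphi$ be a smooth cutoff function that equals $1$ on these and is supported in the corresponding $3\delta_j$-neighborhoods. Then $\lambda\varphi(w^*-w_D)\in\cU$, and so
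\[
\cJ\big((z^0-s)^+\big)\le C(\lambda^2\gamma^3+\nu\lambda^p)\qquad\text{for all }s>0 .
\]
Choosing first $\gamma$ and then $\lambda$ small, and recalling \eqref{lower}, we obtain \eqref{gap}.

\medskip\noindent\textbf{Step 4: the first step of the scheme.}
Let $s_k:=\tau_k/\epsilon_k$ and $y_k:=(z^0-s_k)^+$. Since $\cJ_\eta(y_k)\downarrow\cJ(y_k)$ as $\eta\downarrow0$, we have $\cJ_{\eta_k}(y_k)\le\cJ(y_k)+\frac1k$ whenever $\eta_k>0$ is small enough. For $\eta_k>0$, problem \eqref{scheme} is solvable by the direct method. We use $y_k$ as a competitor. Since $\cD(y_k)\le\cD(z^0)$ and $\cJ_{\eta_k}\ge\cJ$,
\[
\cI_{\eta_k}(z^0)-\cI_{\eta_k}(z^1_k)\ge\cJ(z^0)-\cJ(y_k)-\tfrac1k-Cs_k .
\]
By \eqref{gap}, the right-hand side has a positive lower limit. Using $z^0$ as a competitor gives $\|z^1_k-z^0\|_2^2\le C_\gamma s_k\to0$. \qed

\end{document}
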